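\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{lmodern}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathrm N}
\newcommand{\ind}{\mathbf1}
\newcommand{\dto}{\xrightarrow{\mathrm d}}
\newcommand{\pto}{\xrightarrow{\mathbb P}}

\title{A short proof that the self-normalized central limit theorem implies maximal-term negligibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
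\maketitle

\begin{abstract}
Let $S_n$ and $V_n^2$ be the sum and the sum of squares of the $n$th row
of a rowwise independent triangular array $\{X_{n,i}\}$.
\citet{LLSSX2026} recently showed that $S_n/V_n\dto\N(0,1)$ forces
$\max_i|X_{n,i}|/V_n\pto0$ and $V_n^2/b_n^2\pto1$, where $b_n^2$ is any
median of $V_n^2$. This settled a conjecture of \citet{Shao2018}.
We give a short, elementary proof of their theorem in its full generality.
The main step is an inequality among three values of the joint Laplace
transform of $(S_n,V_n^2)$, which follows from the addition formula for
the hyperbolic sine and the arithmetic--geometric mean inequality.
No representation of the limit laws and no entropy estimates are needed.
\end{abstract}

\section{Introduction}
\label{sec:intro}
Consider independent real random variables $X_1,X_2,\ldots$ and write
\[
 S_n=X_1+\cdots+X_n,\qquad V_n^2=X_1^2+\cdots+X_n^2.
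\]
A quotient by $V_n$ is given the value zero on $\{V_n=0\}$.
This paper concerns what the convergence $S_n/V_n\dto\N(0,1)$ implies
about the individual summands.

In the nondegenerate i.i.d.\ case, the convergence holds exactly when
$X_1$ is centered and lies in the domain of attraction of the normal law.
This was conjectured by \citet{LMRS1973}, proved for symmetric laws by
\citet{GM1991}, and proved in general by \citet{GGM1997}.
For symmetric summands that need not be identically distributed,
\citet{Egorov1996} identified negligibility of the largest term as the
criterion.

Without symmetry, \citet{Shao2018} introduced the conditions
\begin{align}
 &\max_{i\le n}|X_i|/V_n\pto0,\tag{C1}\label{C1}\\
 &\sum_{i=1}^n\{\E(X_i/V_n)\}^2\longrightarrow0,\tag{C2}\label{C2}\\
 &\E\{S_n/(V_n+\alpha_n)\}\longrightarrow0,\tag{C3}\label{C3}
\end{align}
in which $\alpha_n>0$ is defined for large $n$ by
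$\sum_{i\le n}\E\{X_i^2/(\alpha_n^2+X_i^2)\}=1$.
He showed that, when \eqref{C1} holds, the normal limit is equivalent to
\eqref{C2} and \eqref{C3} together. He conjectured that \eqref{C1} is
itself a consequence of the normal limit.

\citet{LLSSX2026} proved the conjecture, for triangular arrays as well as
for sequences. Theirs is the only earlier proof that we know.
Extending the approach of \citet{Mason2005}, it decomposes each joint
limit of the sum and the square sum into Gaussian, Poisson and
individual-coordinate parts. Exponential integrability estimates and
relative entropy bounds then show that the Gaussian part is nondegenerate.
A second round of entropy estimates, with improved rates, and an analysis
of conditional densities remove the other parts.

Our proof does not analyze the structure of the limit.
Let $b_n$ be a median of $V_n$, let $(T,W)$ be a subsequential limit of
$(S_n/V_n,V_n/b_n)$, and put $M(s,v)=\E e^{sTW-vW^2/2}$.
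The theorem follows once $M(r,r^2)M(-r,r^2)$ is shown to approach one
along values of $r$ that stay away from zero.
To find such values, we reweight the limit law so that $T$ becomes
$\N(x,1)$ or $\N(-x,1)$, with $x$ large.
A three-point inequality for $M$ shows that, under both new laws, $W$ is
close to the same constant $m_x$, with relative error $o(1/x)$.
At this precision the two reweighting factors can be replaced by
$e^{\pm rTW-r^2W^2/2}$ with $r=x/m_x$, which gives the required bound.

Several ideas come from \citet{LLSSX2026}. Our Lemma~\ref{lem:scale} is a
quantitative form of their Lemma~3.1, and our Lemma~\ref{lem:symmetric}
applies the argument of their Lemma~5.1 to the finite rows.
They also introduced the plan of bounding both transforms from below at a
common argument, and of comparing the square sum on the two tails of $T$.
Exponential weights of this form are standard for self-normalized sums;
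see \citet{DKL2004}. Our contribution is the argument of
Section~\ref{sec:lower}, which makes the comparison in one step and
precisely enough that the rest of their machinery can be dropped.
No result of \citet{LLSSX2026} is assumed.

\medskip
\noindent\textbf{Notation.} We use $\dto$ for weak convergence and $\pto$
for convergence in probability. The letter $Z$ stands for a standard
normal variable, and $C$ for an absolute constant whose value may vary.

\section{Main results}
\label{sec:results}
Suppose that the real random variables $X_{n,1},\ldots,X_{n,n}$ are
independent for each $n$. Nothing else is assumed about their laws. Set
\[
 S_n=\sum_{i=1}^nX_{n,i},\qquad
 V_n=\Bigl(\sum_{i=1}^nX_{n,i}^2\Bigr)^{1/2},\qquad
 T_n=S_n/V_n,
\]
again with quotients by $V_n$ equal to zero on $\{V_n=0\}$.
The result that we reprove is Theorem~2.1 of \citet{LLSSX2026}.

\begin{theorem}
\label{thm:main}
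Assume that
\begin{equation}\label{eq:normal}
 T_n\dto\N(0,1).
\end{equation}
Then
\begin{equation}\label{eq:max}
 \max_{i\le n}|X_{n,i}|/V_n\pto0.
\end{equation}
Moreover, let $b_n\ge0$ be any numbers with
$\P(V_n^2\le b_n^2)\ge\frac12$ and $\P(V_n^2\ge b_n^2)\ge\frac12$.
Then $b_n$ is eventually positive, and
\begin{subequations}
\begin{gather}
 V_n^2/b_n^2\pto1,\qquad S_n/b_n\dto\N(0,1),\label{eq:stable}\\
 \sum_{i=1}^n\P(|X_{n,i}|>\varepsilon b_n)\longrightarrow0
 \qquad(\varepsilon>0).\label{eq:tail}
\end{gather}
\end{subequations}
\end{theorem}

As in their paper, the characterization conjectured by Shao follows.

\begin{theorem}
\label{thm:shao}
The convergence \eqref{eq:normal} is equivalent to
\eqref{C1}--\eqref{C3}, where $X_i$ is read as $X_{n,i}$ in these
conditions and in the definition of $\alpha_n$.
\end{theorem}

\section{Proofs of the main results}
\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}
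Assume \eqref{eq:normal} throughout. We begin by showing that $V_n$
cannot spread over widely separated scales. If it did, a single summand
would too often dominate the row and place $T_n$ near $\pm1$.

\begin{lemma}
\label{lem:scale}
Let $0<p\le1$, and let $d_n>0$ be constants with $\P(V_n\le d_n)\ge p$
along a subsequence. Then, along that subsequence,
\[
 \limsup_n\P(V_n\ge Ld_n)\le18p^{-2}L^{-2/3}\qquad(L\ge1).
\]
\end{lemma}

\begin{proof}
Dividing row $n$ by $d_n$ does not change $T_n$, so we may take $d_n=1$.
Put $K=2/p$ and $R=L^{2/3}$. Since $\P(|Z|>K)\le\E|Z|/K<p/2$, the event
$\{V_n\le1,\ |T_n|\le K\}$ has probability at least $p/2$ for large $n$.
On this event $|S_n|\le K$ and $\max_i|X_{n,i}|\le1$, so it is contained
in each of the events
\[
 G_{n,i}=\Bigl\{\sum_{j\ne i}X_{n,j}^2\le1,\quad
       \Bigl|\sum_{j\ne i}X_{n,j}\Bigr|\le K+1\Bigr\}.
\]
Because $R\ge1$, the events $G_{n,i}\cap\{|X_{n,i}|>R\}$, $i\le n$, are
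disjoint. On the $i$th of them, $V_n>R$, and $|X_{n,i}|$ is within $1$
of $V_n$ and within $K+1$ of $|S_n|$. There we therefore have
$\bigl||T_n|-1\bigr|\le(K+2)/R\le4/(pR)$.
Since $G_{n,i}$ is independent of $X_{n,i}$ and the density of $|Z|$ is
less than one,
\begin{equation}\label{eq:large}
 \frac p2\limsup_n\sum_i\P(|X_{n,i}|>R)
 \le\P\Bigl(\bigl||Z|-1\bigr|\le\frac4{pR}\Bigr)\le\frac8{pR}.
\end{equation}
Next, the inequalities $\min(y^2,1)\le2(1-e^{-y^2})$ and
$1-u\le-\log u$, together with independence, give
\begin{equation}\label{eq:small}
 \sum_i\E\min(X_{n,i}^2,1)\le-2\log\E e^{-V_n^2}
 \le-2\log(p/e)\le2/p.
\end{equation}
If no $|X_{n,i}|$ exceeds $R$, then
$V_n^2\le R^2\sum_i\min(X_{n,i}^2,1)$. Hence \eqref{eq:large},
\eqref{eq:small} and Markov's inequality yield
\[
 \limsup_n\P(V_n\ge L)\le\frac{16}{p^2R}+\frac{2R^2}{pL^2}
 \le18p^{-2}L^{-2/3}.\qedhere
\]
\end{proof}

Since $\P(V_n=0)\le\P(T_n=0)\to0$, the medians $b_n$ are eventually
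positive. For such $n$, put
\[
 Y_{n,i}=X_{n,i}/b_n,\qquad W_n=V_n/b_n.
\]
Then $\sum_iY_{n,i}=T_nW_n$ and $\sum_iY_{n,i}^2=W_n^2$, also on
$\{V_n=0\}$.

\begin{proposition}
\label{prop:tight}
Every subsequence has a further subsequence along which
$(T_n,W_n)\dto(T,W)$, where $T\sim\N(0,1)$, $0<W<\infty$ almost surely,
and
\begin{equation}\label{eq:logtail}
 \P(|\log W|>t)\le78e^{-t/3}\qquad(t\ge0).
\end{equation}
\end{proposition}

\begin{proof}
Let $L\ge1$. Lemma~\ref{lem:scale} with $d_n=b_n$ and $p=1/2$ gives
$\limsup_n\P(W_n\ge L)\le72L^{-2/3}$, so $(T_n,W_n)$ is tight.
If $\P(W_n\le1/L)\ge p>0$ along some subsequence, the lemma with
$d_n=b_n/L$ gives $1/2\le18p^{-2}L^{-2/3}$. Therefore
$\limsup_n\P(W_n\le1/L)\le6L^{-1/3}$.
By the Portmanteau theorem, every subsequential limit satisfies
$\P(W<1/L\text{ or }W>L)\le78L^{-1/3}$, which proves the claims about $W$.
\end{proof}

Fix such a convergent subsequence. Until further notice, limits in $n$
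are taken along it. For $s\in\R$ and $v>0$, define
\begin{align*}
 M_n(s,v)&=\E e^{sT_nW_n-vW_n^2/2}
          =\prod_i\E e^{sY_{n,i}-vY_{n,i}^2/2}\in(0,\infty),\\
 M(s,v)&=\E e^{sTW-vW^2/2}.
\end{align*}
Fatou's lemma for weak convergence gives
\begin{equation}\label{eq:fatou}
 0<M(s,v)\le\liminf_nM_n(s,v).
\end{equation}
Let $g(u)=e^{-u^2/2}\cosh u$. This function is even, and
$g(u)=1-u^4/12+O(u^6)$ near zero. It is strictly decreasing on
$[0,\infty)$, since $(\log g)'(u)=\tanh u-u$.

\begin{lemma}
\label{lem:symmetric}
For $r\ne0$,
\begin{equation}\label{eq:symmetric}
 M_n(r,r^2)M_n(-r,r^2)
 \le\exp\Bigl\{-2\sum_i\E[1-g(rY_{n,i})]\Bigr\}\le1.
\end{equation}
Consequently, $M(r,r^2)M(-r,r^2)\le1$.
\end{lemma}

\begin{proof}
For $Y=Y_{n,i}$, the arithmetic--geometric mean inequality gives
\[
 \E e^{rY-r^2Y^2/2}\;\E e^{-rY-r^2Y^2/2}
 \le\{\E g(rY)\}^2\le e^{-2\E[1-g(rY)]}.
\]
Multiply over $i$. The last assertion follows from \eqref{eq:fatou}.
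\end{proof}

The next proposition, proved in Section~\ref{sec:lower}, says that the
bound for $M$ is asymptotically attained.

\begin{proposition}
\label{prop:lower}
There are numbers $r_x>0$, indexed by large real $x$, such that
\[
 \liminf_{x\to\infty}r_x>0,\qquad
 \liminf_{x\to\infty}M(\varsigma r_x,r_x^2)\ge1\quad(\varsigma=\pm1).
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put
\[
 \Delta_n=\sum_i\E\min(Y_{n,i}^4,1).
\]
Since $r_x$ stays away from zero, the properties of $g$ give a constant
$c>0$ such that $1-g(r_xy)\ge c\min(y^4,1)$ for all $y\in\R$ and all
large $x$. For each such $x$, \eqref{eq:symmetric} and \eqref{eq:fatou}
imply
\[
 2c\limsup_n\Delta_n\le-\log\{M(r_x,r_x^2)M(-r_x,r_x^2)\}.
\]
Letting $x\to\infty$, we see that $\Delta_n\to0$ along the fixed
subsequence. By Proposition~\ref{prop:tight}, every subsequence contains
one of this kind, so $\Delta_n\to0$ along the full sequence.

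Now \eqref{eq:tail} follows from
$\sum_i\P(|Y_{n,i}|>\varepsilon)\le\Delta_n/\min(\varepsilon^4,1)$.
The variable $U_n=\sum_i\min(Y_{n,i}^2,1)$ satisfies
\[
 \P(U_n\ne W_n^2)\le\Delta_n,\qquad \operatorname{Var}U_n\le\Delta_n,
\]
so $W_n^2-\E U_n\pto0$. Since $1$ is a median of $W_n^2$, this forces
$\E U_n\to1$. Thus $W_n^2\pto1$ and $S_n/b_n=T_nW_n\dto\N(0,1)$, which
is \eqref{eq:stable}. Finally, \eqref{eq:tail} gives
$\max_i|Y_{n,i}|\pto0$, and division by $W_n$ gives \eqref{eq:max}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:shao}}
We quote \citet[Theorems~1.1 and~1.2]{Shao2018}, in the rowwise form used
by \citet{LLSSX2026}: if \eqref{C1} holds, then \eqref{eq:normal} holds
if and only if \eqref{C2} and \eqref{C3} both hold.
Theorem~\ref{thm:main} shows that \eqref{eq:normal} implies \eqref{C1},
and the two statements together give the equivalence.\qed

\section{Proof of Proposition~\ref{prop:lower}}
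\label{sec:lower}
We keep the subsequence and the limit $(T,W)$ fixed in
Section~\ref{sec:proofs}. The starting point is an asymmetric version of
the inequality $g\le1$.

\begin{lemma}
\label{lem:scalar}
For $a,b>0$ and $y\in\R$,
\begin{equation}\label{eq:scalar}
 \frac b{a+b}\,e^{ay-a(a+2b)y^2/6}
 +\frac a{a+b}\,e^{-by-b(b+2a)y^2/6}\le1.
\end{equation}
\end{lemma}

\begin{proof}
We may assume $y\ne0$. By Euler's product and $\sum_k(k\pi)^{-2}=1/6$,
\[
 e^{-t^2/6}\,\frac{\sinh t}t
 =\prod_{k\ge1}\Bigl(1+\frac{t^2}{k^2\pi^2}\Bigr)e^{-t^2/(k^2\pi^2)},
\]
and every factor decreases in $|t|$. Comparing the values at $t=by$ and
$t=(a+b)y$ gives
\[
 \frac b{a+b}\,e^{-a(a+2b)y^2/6}\le\frac{\sinh(by)}{\sinh((a+b)y)}.
\]
The same holds with $a$ and $b$ interchanged. It remains to use the
identity
\[
 e^{ay}\sinh(by)+e^{-by}\sinh(ay)=\sinh((a+b)y).\qedhere
\]
\end{proof}

\begin{remark}
The ratios of hyperbolic sines above are the classical Laplace transforms
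for the exit of Brownian motion from $(-b,a)$.
Letting $a\downarrow0$ in \eqref{eq:scalar}, to first order, recovers the
inequality $e^{u-u^2/6}\le1+u+u^2/3$ of \citet{Delyon2009}.
\end{remark}

Applied to each coordinate, Lemma~\ref{lem:scalar} bounds a product of two
transforms by a third one, which the law of $T$ alone controls.

\begin{lemma}
\label{lem:three}
For $r\ne0$ and $\eta>0$,
\begin{equation}\label{eq:three}
 M(r,\,0.94r^2+\eta)^{19}\,M(-r,\,2.14r^2+\eta)\le(1+r^2/\eta)^{10}.
\end{equation}
\end{lemma}

\begin{proof}
Put $s=0.9r$ and $v=s^2+\eta=0.81r^2+\eta$.
Take $a=0.1$ and $b=1.9$ in \eqref{eq:scalar}, so that $a(a+2b)/3=0.13$
and $b(b+2a)/3=1.33$. Replacing $y$ by $ry$ and multiplying by
$e^{sy-vy^2/2}$, we obtain
\[
 \tfrac{19}{20}\,e^{ry-(0.94r^2+\eta)y^2/2}
 +\tfrac1{20}\,e^{-ry-(2.14r^2+\eta)y^2/2}\le e^{sy-vy^2/2}.
\]
Set $y=Y_{n,i}$, take expectations, apply the weighted
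arithmetic--geometric mean inequality, and multiply over $i$. The result is
\begin{equation}\label{eq:three-n}
 M_n(r,\,0.94r^2+\eta)^{19}\,M_n(-r,\,2.14r^2+\eta)\le M_n(s,v)^{20}.
\end{equation}

To pass to the limit on the right, let $q=v/s^2>1$. Then $qv=(qs)^2$, so
Lemma~\ref{lem:symmetric} gives
\[
 \E\bigl(e^{sT_nW_n-vW_n^2/2}\bigr)^q=M_n(qs,q^2s^2)
 \le\frac1{M_n(-qs,q^2s^2)}.
\]
The last expression is bounded in $n$ by \eqref{eq:fatou}.
Uniform integrability therefore gives $M_n(s,v)\to M(s,v)$.
Since $sTW-vW^2/2\le s^2T^2/(2v)$ and $T\sim\N(0,1)$,
\[
 M(s,v)\le\E e^{s^2T^2/(2v)}=(1+s^2/\eta)^{1/2}\le(1+r^2/\eta)^{1/2}.
\]
Applying \eqref{eq:fatou} to the left side of \eqref{eq:three-n}
completes the proof.
\end{proof}

For real $x$, define a probability law by
\[
 d\P_x=e^{xT-x^2/2}\,d\P,
\]
and write $\E_x$ for its expectation. Under $\P_x$ we have $T\sim\N(x,1)$.
Let $m_x\in(0,\infty)$ be a median of $W$ under $\P_x$.
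We now show that $W$ concentrates at the same point under $\P_x$ and
$\P_{-x}$.

\begin{lemma}
\label{lem:concentration}
For $\varsigma=\pm1$,
\[
 \P_{\varsigma x}\bigl(|W/m_x-1|>3x^{-3/2}\bigr)\longrightarrow0
 \qquad(x\to\infty).
\]
\end{lemma}

\begin{proof}
Let $x$ have either sign, with $|x|\ge2$, and put
\[
 \delta=|x|^{-3/2},\qquad
 B_x=\bigl\{|T/x-1|\le0.01,\ |\log W|\le4x^2\bigr\}.
\]
The Cauchy--Schwarz inequality and \eqref{eq:logtail} give
\[
 \P_x(|\log W|>4x^2)\le e^{x^2/2}\,\P(|\log W|>4x^2)^{1/2}
 \le Ce^{-x^2/6}.
\]
Since $T\sim\N(x,1)$ under $\P_x$, it follows that $\P_x(B_x)\to1$ as
$|x|\to\infty$.

\medskip
\noindent\textbf{Step 1.} We turn \eqref{eq:three} into a bound on
probabilities. For $w>0$ and $\gamma>-1$, define
\[
 F_x(\gamma,w)=e^{\gamma x^2/2}\,
 M\Bigl(\frac xw,\ \frac{(1+\gamma)x^2+1}{w^2}\Bigr).
\]
Because $19\times0.06=1.14$, the exponential prefactors cancel in the
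following product, and Lemma~\ref{lem:three} with $r=x/w$ and
$\eta=w^{-2}$ gives
\begin{equation}\label{eq:F-product}
 F_x(-0.06,w)^{19}\,F_{-x}(1.14,w)\le(1+x^2)^{10}.
\end{equation}
On the other hand, with $y=W/w$, changing measure from $\P$ to $\P_x$
gives
\begin{equation}\label{eq:F-shift}
 F_x(\gamma,w)=\E_x\exp\Bigl\{x^2(y-1)
   \Bigl[\frac Tx-\frac{(1+\gamma)(1+y)}2\Bigr]-\frac{y^2}2\Bigr\}.
\end{equation}
For $\gamma=-0.06$, the square bracket is at least
$0.99-0.47\times2.1>0$ on $B_x\cap\{1\le y\le1.1\}$. Hence
\[
 F_x(-0.06,w)\ge e^{-1}\,\P_x(B_x,\ w\le W\le1.1w).
\]
For $\gamma=1.14$, and with $-x$ in place of $x$, the square bracket is
at most $1.01-1.07=-0.06$ on $B_{-x}$. Restricting to $y\le1-\delta$, we
find
\[
 F_{-x}(1.14,w)\ge e^{0.06\delta x^2-1}\,
 \P_{-x}(B_{-x},\ W\le(1-\delta)w).
\]
Substitution into \eqref{eq:F-product} shows that, for every $w>0$,
\begin{equation}\label{eq:window}
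 \P_x(B_x,\ w\le W\le1.1w)^{19}\;\P_{-x}(B_{-x},\ W\le(1-\delta)w)
 \le Cx^{20}e^{-0.06\sqrt{|x|}}.
\end{equation}

\medskip
\noindent\textbf{Step 2.} We remove the restriction $W\le1.1w$.
Given $w>0$, put $w_j=1.1^j\max(w,e^{-4x^2})$.
The event $B_x\cap\{W\ge w\}$ is covered by the events
$B_x\cap\{w_j\le W\le1.1w_j\}$ with $0\le j\le8x^2/\log1.1$.
One of these has $\P_x$-probability at least
$\P_x(B_x,\ W\ge w)/(Cx^2)$. Applying \eqref{eq:window} at the
corresponding $w_j\ge w$ gives
\[
 \P_x(B_x,\ W\ge w)^{19}\;\P_{-x}(B_{-x},\ W\le(1-\delta)w)
 \le Cx^{58}e^{-0.06\sqrt{|x|}}.
\]
The right side does not depend on $w$ and tends to zero.
Since $\P_x(B_x)\to1$ and $\P_{-x}(B_{-x})\to1$, we conclude that
\begin{equation}\label{eq:compare}
 \varepsilon_x:=\sup_{w>0}\,
 \min\bigl\{\P_x(W\ge w),\ \P_{-x}(W\le(1-\delta)w)\bigr\}
 \longrightarrow0\qquad(|x|\to\infty).
\end{equation}

\medskip
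\noindent\textbf{Step 3.} We apply \eqref{eq:compare} at the medians.
Let $|x|$ be so large that $\varepsilon_x+\varepsilon_{-x}<1/2$.
Since $\P_x(W\ge m_x)\ge1/2$, the definition of $\varepsilon_x$ gives
$\P_{-x}(W\le(1-\delta)m_x)\le\varepsilon_x$.
Since $\P_x(W\le m_x)\ge1/2$, the definition of $\varepsilon_{-x}$ gives
$\P_{-x}(W\ge m_x/(1-\delta))\le\varepsilon_{-x}$. Thus
\begin{equation}\label{eq:cross}
 \P_{-x}\bigl(1-\delta<W/m_x<(1-\delta)^{-1}\bigr)
 \ge1-\varepsilon_x-\varepsilon_{-x}>\tfrac12.
\end{equation}
In particular, $1-\delta<m_{-x}/m_x<(1-\delta)^{-1}$.
Combining this with \eqref{eq:cross} for $-x$ in place of $x$, we obtain
\[
 \P_x\bigl((1-\delta)^2<W/m_x<(1-\delta)^{-2}\bigr)
 \ge1-\varepsilon_x-\varepsilon_{-x}.
\]
For small $\delta$, the intervals in the last two displays lie in
$[1-3\delta,1+3\delta]$. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
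For large $x>0$ and $\varsigma=\pm1$, put
\[
 r_x=x/m_x,\qquad D_x=r_xW-x,\qquad
 H_x^\varsigma=e^{\varsigma r_xTW-r_x^2W^2/2},
\]
so that $M(\varsigma r_x,r_x^2)=\E H_x^\varsigma$.
Changing measure to $\P_{\varsigma x}$ gives
\[
 \E\bigl[H_x^\varsigma\ind_{\{|T|>x/2\}}\bigr]
 =\E_{\varsigma x}\bigl[e^{D_x(\varsigma T-x)-D_x^2/2}\,
      \ind_{\{|T|>x/2\}}\bigr].
\]
Under $\P_{\varsigma x}$, the variable $\varsigma T-x$ is standard
normal, and $D_x=x(W/m_x-1)$ tends to zero in probability by
Lemma~\ref{lem:concentration}. The integrand on the right is therefore
nonnegative and tends to one in $\P_{\varsigma x}$-probability. Hence
\begin{equation}\label{eq:tail-mass}
 \liminf_{x\to\infty}
 \E\bigl[H_x^\varsigma\ind_{\{|T|>x/2\}}\bigr]\ge1,
\end{equation}
which proves the lower bound for both transforms.

Suppose that $r_x\to0$ along some sequence $x\to\infty$.
Along it, $H_x^\varsigma\ind_{\{|T|\le x/2\}}\to1$ almost surely under
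$\P$. Fatou's lemma and \eqref{eq:tail-mass} then give
$\liminf M(\varsigma r_x,r_x^2)\ge2$ along this sequence, for both signs.
This contradicts Lemma~\ref{lem:symmetric}, so
$\liminf_{x\to\infty}r_x>0$.
\end{proof}

\end{document}
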